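\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Diameter of Forest Fire random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Forest Fire model of Leskovec, Kleinberg and Faloutsos, each new vertex links to everything burned by a random fire started at a uniformly chosen vertex. The best known bound on the diameter was $O(\log n)$. We prove that, with high probability, the diameter equals
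\[
\frac{2\log n}{\log\log n-\log\log\log n+O(1)}
\]
whenever the forward burning probability is positive and either the fire is subcritical or there is no backward burning. In the same regimes two typical vertices are at distance $O(\log\log n)$, and this order is attained. For arbitrary parameters we show that the diameter can stay bounded only if the average degree grows polynomially.
\end{abstract}

\maketitle

\section{Introduction}

The classical models of growing networks, beginning with that of Barab\'asi and Albert \cite{BA}, add a bounded number of edges per vertex, and their distances increase slowly with the number $n$ of vertices. These distances are now well understood. With at least two edges per vertex, the diameter of a preferential attachment graph is asymptotic to $\log n/\log\log n$ under the linear rule \cite{BR}, and to a multiple of $\log\log n$ or of $\log n$ under affine rules \cite{CGH,DGLZ}.

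Leskovec, Kleinberg and Faloutsos \cite{LKF05,LKF07} followed several real networks over time and found that their average degrees increase while their distances decrease. To account for this they proposed the \emph{Forest Fire model}, in which a newcomer explores the network from a random entry point and links to all that it finds. The model has become a standard network generator. Its properties, however, were observed in simulations, and its rigorous analysis was left as an open problem. The obstacle is that edges are produced by a search through the graph, so each of them depends on the earlier searches.

Alves, Ribeiro and Sanchis \cite{ARS} bounded the diameter of a different model, preferential attachment with an edge-step function. Their strategy is to show that old vertices are well connected, so that the diameter is decided by chains of young ones. Here we bring this strategy to the Forest Fire model. We say that a property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. We first define the model, and then discuss earlier work and our results.

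\subsection{The Forest Fire model}
The parameters are the \emph{forward} and \emph{backward burning probabilities} $p,q\in[0,1)$. The directed graph $G_1$ consists of the vertex $1$. For $s\ge2$, the graph $G_s$ is obtained from $G_{s-1}$ as follows.
\begin{itemize}
\item \emph{Ignition.} An \emph{ambassador} $a(s)$ is chosen uniformly from $\{1,\dots,s-1\}$ and is burned.
\item \emph{Spreading.} Every burned vertex $z$ is processed once. To process $z$, draw new independent variables $X,Y$ with $\Pd(X\ge i)=p^i$ and $\Pd(Y\ge i)=q^i$ for integers $i\geq 0$. Burn $X$ uniformly chosen unburned out-neighbors of $z$ and $Y$ uniformly chosen unburned in-neighbors of $z$. If too few are available, burn all the available ones.
\item \emph{Linking.} When all burned vertices have been processed, let $B_s$ be the burned set. Add the vertex $s$ and the edges $s\to z$ for $z\in B_s$.
\end{itemize}
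Each fire starts on an unburned graph. The next vertex to be processed may be chosen by any fixed rule that looks only at the history of the current fire, for instance depth first or breadth first. This is the basic model of \cite[Section 4.2.1]{LKF07}. Put
\[
\mu:=\Ed[X+Y]=\frac{p}{1-p}+\frac{q}{1-q},\qquad \kappa:=\Pd(X=Y=0)=(1-p)(1-q).
\]
We will refer to the following conditions:
\begin{gather}
p>0\ \text{ and }\ \mu<1; \tag{S}\label{S}\\
p>0\ \text{ and }\ \mu\le1; \tag{S$_0$}\label{S0}\\
p>0\ \text{ and }\ q=0. \tag{F}\label{F}
\end{gather}
Condition \eqref{S} says that the fire is subcritical. Under \eqref{F} the fire only moves forward, but $\mu$ may be arbitrarily large.

\subsection{Measuring the diameter}
As in \cite{LKF07,Meh}, distances ignore the orientation of the edges. The \emph{diameter} is the largest distance between two vertices. It should not be confused with the \emph{effective diameter} plotted in \cite{LKF07}, which is essentially the $90$th percentile of all distances.

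We know of two rigorous works on distances in this model. Mehrabian \cite{Meh} proved that $\diam(G_n)\le 2e\log n+O(1)$ a.a.s.\ for all parameters, using the random recursive tree formed by the edges $s\to a(s)$. He gave no lower bound, and suggested that $\log n$ is the true order for the models he treated, at least when they produce trees. Kanade, Levi, Lotker, Mallmann-Trenn and Mathieu \cite{KLLMM} studied a restricted variant, with no backward burning and a different spreading rule. They showed that the expected directed distance from a new vertex to a suitable seed graph is bounded for strong burning and logarithmic for weak burning. Neither work determines the order of the diameter for any $p>0$.

\subsubsection{General bounds for the diameter}
Let $E_n$ be the number of edges of $G_n$. Our first result holds for all parameters. It says that the diameter is large unless the most recent fires were large.

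\begin{theorem}[Lower bound]\label{t:lower}
Let $p,q\in[0,1)$. Let $k=k(n)$ and $w=w(n)\le n/4$ be positive integers such that
\begin{equation}\label{e:hyp}
n\left(\frac{\kappa w}{ekn}\right)^k\longrightarrow\infty .
\end{equation}
Then
\[
\Pd\big(\diam(G_n)<2k\ \text{ and }\ E_n-E_{n-w}\le n/4\big)=o(1).
\]
If $q=0$, then $\diam(G_n)\ge 2k$ a.a.s.
\end{theorem}

This ties together the two phenomena for which the model was designed.

\begin{corollary}\label{c:dens}
Let $p,q\in[0,1)$ and let $k$ be a fixed positive integer. If $\diam(G_n)<2k$ a.a.s., then for every $\varepsilon>0$ we have $E_n\ge n^{1+1/k-\varepsilon}$ a.a.s.
\end{corollary}

For the upper bound, write
\[
\Theta=\Theta_n:=\frac{\log n}{\log\log n}.
\]

\begin{theorem}[Upper bound]\label{t:upper}
Assume \eqref{S0} or \eqref{F}. There is a constant $C$ such that a.a.s.
\[
\diam(G_n)\le \frac{2(\log n+C\Theta)}{\log\Theta}.
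\]
\end{theorem}

\subsubsection{Subcritical fires and forward fires}
The two bounds agree up to and including the second term, which gives our main result.

\begin{theorem}[Sharp asymptotics]\label{t:sharp}
Assume \eqref{S} or \eqref{F}. There is a constant $C$ such that a.a.s.
\[
\left|\diam(G_n)-\frac{2\log n}{\log\log n-\log\log\log n}\right|\le \frac{C\log n}{(\log\log n)^2}.
\]
\end{theorem}

For $p=q=0$ the graph is a random recursive tree, whose height is asymptotic to $e\log n$ \cite{Pit}. Thus an arbitrarily small amount of forward burning changes the order of the diameter. On the other hand, without backward burning no value of $p$ keeps the diameter bounded, or even affects its first two terms.

We do not determine the diameter when $q>0$ and $\mu\ge1$. Among the examples simulated in \cite{LKF07}, the sparse one with $(p,q)=(0.35,0.20)$ satisfies \eqref{S}. The one with $(p,q)=(0.37,0.32)$ has $\mu\approx1.06$, and only Theorem~\ref{t:lower} and its corollary apply to it.

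\subsubsection{Typical distances}
Most pairs of vertices are much closer than the diameter suggests.

\begin{theorem}[Typical distances]\label{t:typ}
Let $V,V'$ be independent uniformly chosen vertices of $G_n$.
\begin{enumerate}[(a)]
\item Under \eqref{S0} or \eqref{F}, there is $C$ such that $\dist(V,V')\le C\log\log n$ a.a.s.
\item Under \eqref{F} with $p<1/3$, there is $c>0$ such that $\dist(V,V')\ge c\log\log n$ a.a.s.
\end{enumerate}
\end{theorem}

By Markov's inequality, the same bounds hold a.a.s.\ for the effective diameter.

\subsection{Main technical ideas}
We take three ideas from \cite{ARS}. The lower bound is a second moment count of isolated paths made of young vertices. The upper bound is a first moment estimate over chains of vertices linked at birth, in which old vertices cost little. The growth of old vertices is controlled through a negative moment. Two new difficulties arise in our setting.

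First, in \cite{ARS} the old vertices are joined to a hub by edges added between existing vertices. The Forest Fire model never adds such edges. Instead we use the fact that two vertices burned by the same fire are at distance at most $2$. A vertex $u$ acquires a family of descendants adjacent to it, whose size is a power of $n/u$. A fire started in this family burns $u$, and then climbs $r$ further generations with a probability that is exponentially small in $r$. So $u$ is typically within distance $2$ of an ancestor $c\log(n/u)$ generations above it. A supermartingale built from the reciprocals of the family sizes controls the failures of all these shortcuts along a chain at once.

Second, a fire can enter an isolated path through a backward step, so there is no product formula for the probability that a path stays isolated. We therefore count paths using only the ambassadors and the first draw of each fire, and keep their attachment points hidden. A fire cannot notice a path before burning its attachment point, and this restores the independence that we need.

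\subsection{Organization}
Section~\ref{s:tech} contains the estimates on fires and on shortcuts. Theorem~\ref{t:lower} and Corollary~\ref{c:dens} are proved in Section~\ref{s:lower}, and Theorem~\ref{t:upper} in Section~\ref{s:upper}. Section~\ref{s:sharp} proves Theorems~\ref{t:sharp} and~\ref{t:typ}. Section~\ref{s:final} records a consequence for the degrees and describes what remains open.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\F_s$ for the $\sigma$-algebra generated by the process up to time $s$. The \emph{ancestors} of $v$ are $a(v),a(a(v)),\dots,1$, and $v$ is a \emph{descendant} of each of them. The \emph{ancestral path} of $v$ is the sequence $\bu=(u_0,\dots,u_h)$ with $u_0=v$, $u_{i+1}=a(u_i)$ and $u_h=1$.

Given any decreasing sequence $\bu=(u_0,\dots,u_h)$ in $[n]$ ending at $1$, we write $\Pd_\bu$ and $\Ed_\bu$ for probability and expectation conditioned on $\bu$ being an ancestral path. This conditioning fixes $a(u_0),\dots,a(u_{h-1})$ and leaves the law of all other random choices unchanged. Constants may depend on $p$ and $q$, but not on $n$.

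\section{Technical estimates for the fires}\label{s:tech}

We realize the process using three independent sources of randomness. These are the ambassadors, an array of pairs $(X_{s,j},Y_{s,j})$, where fire $s$ uses the $j$th pair for the $j$th vertex that it processes, and uniform variables for the selection of neighbors. We call $s$ \emph{quiet} if $X_{s,1}=Y_{s,1}=0$. In that case $B_s=\{a(s)\}$.

\begin{lemma}[Size of a fire]\label{l:size}
There are i.i.d.\ variables $(N_s)_{s\ge2}$, independent of the ambassadors, such that $|B_s|\le N_s$. If $\mu<1$, then $\Ed N_s=1/(1-\mu)$ and $\Ed e^{\theta N_s}<\infty$ for some $\theta>0$. Under \eqref{S0}, $\Ed N_s^{1/4}<\infty$.
\end{lemma}

\begin{proof}
Put $S_j=\sum_{i\le j}(X_{s,i}+Y_{s,i})$ and $N_s=\inf\{j\ge1:S_j<j\}$. After $j$ vertices have been processed, at most $1+S_j$ are burned. Hence $|B_s|\le N_s$.

The variable $N_s$ has the law of the total progeny of a Galton--Watson tree with offspring $X+Y$. If $\mu<1$, its mean is $1/(1-\mu)$, and $\Pd(N_s>j)\le\Pd(S_j\ge j)$ decays exponentially. Under \eqref{S0} it is finite almost surely. Dwass's formula \cite{Dw} and the local limit theorem then give $\Pd(N_s=j)=j^{-1}\Pd(S_j=j-1)=O(j^{-3/2})$.
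\end{proof}

The next computation is standard for random recursive trees.

\begin{lemma}[Sums over ancestral paths]\label{l:paths}
For every $g:\{2,\dots,n\}\to[0,\infty)$,
\[
\sum_{\bu}\Pd(\bu\text{ is an ancestral path})\prod_{i<h}g(u_i)\le\exp\Big\{\sum_{z=2}^n\frac{g(z)}{z-1}\Big\},
\]
where $\bu$ runs over the decreasing sequences in $[n]$ ending at $1$. Moreover, a.a.s.\ every ancestral path in $G_n$ has $h\le3\log n$.
\end{lemma}

\begin{proof}
The probability is $\prod_{i<h}(u_i-1)^{-1}$, and the sequences correspond to the subsets of $\{2,\dots,n\}$. So the sum equals $\prod_{z=2}^n(1+g(z)/(z-1))$. For $g\equiv e$, we find that the sum of $e^h$ over all ancestral paths has mean at most $e^en^e$. Since $e<3$, Markov's inequality gives the second claim.
\end{proof}

For the rest of this section we assume $p>0$, fix $\bu$, and work under $\Pd_\bu$.

\begin{definition}[Bridges]
A \emph{segment} is an interval of indices $\sigma=[i,j)$ with $0\le i<j\le h$. We write $|\sigma|=j-i$ and $u_\sigma=u_i$. The fire $s$ \emph{bridges} $\sigma$ if $B_s$ contains $u_i$ and at least one of $u_j,\dots,u_h$. The segment is \emph{bridged} if some fire $s\le n$ bridges it.
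\end{definition}

If $[i,j)$ is bridged, then $\dist(u_i,u_l)\le2$ for some $l\ge j$. Define the $\F_{u_\sigma}$-measurable variable
\[
\pi_\sigma:=
\begin{cases}
p^{|\sigma|+2} & \text{if } q=0,\\[2pt]
p^{|\sigma|+2}\prod_{l\in\sigma}|B_{u_l}|^{-1} & \text{if } q>0.
\end{cases}
\]

\begin{definition}[Relays]
Let $u$ be a vertex of $\bu$. Its family of \emph{relays} is $R_u(u)=\{u\}$ at time $u$. A vertex $s>u$ joins the family if $s$ is not on $\bu$, $a(s)\in R_{s-1}(u)$ and $B_s=\{a(s)\}\cup\{u\}$. We write $R_s(u)$ for the family at time $s$.
\end{definition}

Each vertex has one ambassador, and vertices of $\bu$ never join a family. Hence the families of distinct vertices of $\bu$ are disjoint. Every relay $y\ne u$ of $u$ is a descendant of $u$ with $u\in B_y$ and $|B_y|\le2$. Set
\[
\gamma:=p\kappa^2/2 .
\]

\begin{lemma}[A fire started at a relay]\label{l:one}
Let $\sigma=[i,j)$ and $u=u_i$, and let $s>u$ be a vertex not on $\bu$. Condition on $\F_{s-1}$ and on $a(s)=y$, where $y\in R_{s-1}(u)$. Then $s$ joins the family of $u$ with probability at least $\gamma$, and fire $s$ bridges $\sigma$ with probability at least $\pi_\sigma$. These two events are disjoint.
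\end{lemma}

\begin{proof}
If $y=u$, then $s$ joins whenever it is quiet, which has probability $\kappa\ge\gamma$. If $y\ne u$, then $s$ joins if the fire draws $(X,Y)=(1,0)$ at $y$, selects $u$, and draws $(0,0)$ at $u$. This has probability at least $p\kappa\cdot\frac12\cdot\kappa=\gamma$. A fire that joins burns nothing older than $u$, so it does not bridge $\sigma$.

For the bridge, suppose first that $q>0$. Say that $u_l$, with $l\in\sigma$, \emph{fails} if it is processed and $u_{l+1}$ is still unburned right afterwards. If $y\neq u$, say that $y$ fails if $u$ is still unburned after $y$ is processed. Whatever has happened before, $u_l$ does not fail with probability at least $p/|B_{u_l}|$, since $u_{l+1}$ is one of its $|B_{u_l}|$ out-neighbors. Likewise $y$ does not fail with probability at least $\Pd(X\ge2)=p^2$. Each vertex is processed at most once. By conditioning successively at these moments, the probability that no vertex fails is at least $\pi_\sigma$. On that event $u_i,\dots,u_j$ are all burned.

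Suppose now that $q=0$. By induction on time, every out-neighbor of a vertex is one of its ancestors. Keep the definition of failure for $y$, and say that $u_l$, with $l\in\sigma$, fails if it is processed with $X=0$. As before, no vertex fails with probability at least $p^{|\sigma|+2}$. On that event $u_i$ is burned, so the oldest burned vertex is $u_l$ for some $l\ge i$. If $l<j$, then $u_l$ is processed with $X\ge1$ and burns an older vertex, which is impossible. Hence $l\ge j$.
\end{proof}

We now turn Lemma~\ref{l:one} into a joint bound for several segments. The argument extends the negative moment estimate for a single degree in \cite[Lemma 2]{ARS}.

\begin{lemma}[Negative moment estimate]\label{l:neg}
Suppose that $h\le\sqrt n$, and let $\Sigma$ be a collection of disjoint segments. Then
\[
\Ed_\bu\Big[\prod_{\sigma\in\Sigma}\pi_\sigma\ind\{\sigma\text{ is not bridged}\}\Big]\le\prod_{\sigma\in\Sigma}4\Big(\frac{u_\sigma}{n}\Big)^{\gamma/4}.
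\]
\end{lemma}

\begin{proof}
For $s\ge u_\sigma$, put $A^\sigma_s=|R_s(u_\sigma)|$ and
\[
M^\sigma_s=\Big(\frac1{A_s^\sigma}+\pi_\sigma\Big)\ind\{\text{no fire up to time $s$ bridges }\sigma\}.
\]
For $s<u_\sigma$, put $M^\sigma_s=2$. Each $M^\sigma$ is adapted and non-increasing.

Let $s>u_\sigma$ be a vertex not on $\bu$, suppose that $M^\sigma_{s-1}>0$, and write $A=A^\sigma_{s-1}$. By Lemma~\ref{l:one}, given $\F_{s-1}$ and $a(s)\in R_{s-1}(u_\sigma)$, the expected decrease of $M^\sigma$ at time $s$ is at least
\begin{equation}\label{e:drift}
\gamma\Big(\frac1A-\frac1{A+1}\Big)+\frac{\pi_\sigma}{A}\ \ge\ \frac{\gamma}{2A}\Big(\frac1A+\pi_\sigma\Big)=\frac{\gamma}{2A}M^\sigma_{s-1}.
\end{equation}
The event $a(s)\in R_{s-1}(u_\sigma)$ has conditional probability $A/(s-1)$, and these events are disjoint for different $\sigma$. No factor of $M_s:=\prod_{\sigma\in\Sigma} M_s^\sigma$ can increase. Therefore, for every $s\geq 2$ not on $\bu$,
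\[
\Ed_\bu[M_s\mid\F_{s-1}]\le M_{s-1}\Big(1-\frac{\gamma\,|\{\sigma\in\Sigma:u_\sigma<s\}|}{2(s-1)}\Big).
\]
For $s$ on $\bu$ we simply use $M_s\le M_{s-1}$. Iterating gives
\[
\Ed_\bu M_n\le\prod_{\sigma\in\Sigma}2e^{-\gamma\Lambda_\sigma/2},\qquad\text{where}\quad \Lambda_\sigma:=\sum_{u_\sigma<s\le n,\ s\notin\bu}\frac1{s-1}.
\]
At most $h$ terms are omitted from this sum, and $u_\sigma+h\le2\sqrt{nu_\sigma}$. Hence
\[
\Lambda_\sigma\ge\log\frac n{u_\sigma+h}\ge\frac12\log\frac n{u_\sigma}-\log2 .
\]
Since $M_n^\sigma\ge\pi_\sigma\ind\{\sigma\text{ is not bridged}\}$, the lemma follows.
\end{proof}

\section{General lower bound for the diameter: proof of Theorem~\ref{t:lower}}\label{s:lower}

Put $m=n-w\geq 3n/4$ and $W=\{m+1,\dots,n\}$. For large $n$, condition \eqref{e:hyp} forces $k\le\log n$ and $k\le w$. We look for two paths of $k$ vertices that are born in $W$ and receive no other edges.

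\begin{definition}[Tails]
A sequence $\vec s=(s_1<\dots<s_k)$ in $W$ is a \emph{tail} if
\begin{itemize}
\item $s_1,\dots,s_k$ are quiet;
\item $a(s_1)\le m$, and $a(s_{i+1})=s_i$ for $i<k$;
\item no other vertex of $[n]$ has its ambassador in $\vec s$.
\end{itemize}
The vertex $a(s_1)$ is the \emph{anchor} of the tail. The tail is \emph{isolated} if $B_x$ is disjoint from $\vec s$ for all $x\in W\setminus\vec s$.
\end{definition}

Distinct tails are disjoint, because each is a component of the forest that the edges $s\to a(s)$ induce on $W$. Let $Z$ be the number of tails. We state two lemmas, deduce the theorem and its corollary, and then prove the lemmas.

\begin{lemma}[Number of tails]\label{l:tails}
Under \eqref{e:hyp}, $Z\to\infty$ in probability.
\end{lemma}

\begin{lemma}[Isolation of tails]\label{l:isol}
If $q=0$, every tail is isolated. In general, there is a random variable $Z'$ which, given $Z$, is binomial with $Z$ trials and success probability at least $2/3$, and such that at least $Z'$ tails are isolated on the event $\{E_n-E_m\le n/4\}$.
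\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
An isolated tail is a path attached to the rest of $G_n$ only by the edge from $s_1$ to its anchor. The last vertices of two isolated tails are therefore at distance at least $2k$. By Lemmas~\ref{l:tails} and~\ref{l:isol}, a.a.s.\ $Z\ge Z'\ge2$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dens}]
We may assume $\varepsilon<1/k$. The sequence $w(t)=\lceil t^{1-1/k+\varepsilon/2}\rceil$ satisfies \eqref{e:hyp}. By Theorem~\ref{t:lower} and the hypothesis, $\Pd(E_t-E_{t-w(t)}\le t/4)\to0$ as $t\to\infty$.

Consider the times $t=n-jw(n)\ge n/2$, with $j=0,1,\dots$. There are at least $n/(2w(n))$ of them, and the intervals $(t-w(t),t]$ are disjoint. By Markov's inequality, a.a.s.\ at least half of these intervals contribute more than $n/8$ edges each. So a.a.s.\ $E_n\ge n^2/(32w(n))\ge n^{1+1/k-\varepsilon}$.
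\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:tails}]
For $x\in W$ let $\nu_{\vec s}(x)=|\{i:s_i<x\}|\le k$, and put
\[
\rho(\vec s)=\kappa^k\,\frac m{s_1-1}\prod_{i=2}^k\frac1{s_i-1}.
\]
The ambassadors and the indicators of being quiet are all independent, so
\[
\Pd(\vec s\text{ is a tail})=\rho(\vec s)\prod_{x\in W\setminus\vec s}\Big(1-\frac{\nu_{\vec s}(x)}{x-1}\Big).
\]
For large $n$ the product is at least $(1-k/m)^w\ge e^{-k}$. Also $\rho(\vec s)\ge\frac34\kappa^kn^{1-k}$ and $\binom wk\ge(w/k)^k$. Hence
\[
\Ed Z\ge\frac{3n}4\Big(\frac{\kappa w}{ekn}\Big)^k\longrightarrow\infty .
\]
For disjoint sequences $\vec s$ and $\vec t$,
\[
\Pd(\vec s,\vec t\text{ are tails})=\rho(\vec s)\rho(\vec t)\prod_{x\in W\setminus(\vec s\cup\vec t)}\Big(1-\frac{\nu_{\vec s}(x)+\nu_{\vec t}(x)}{x-1}\Big).
\]
Apply $1-\alpha-\beta\le(1-\alpha)(1-\beta)$ to each factor. The resulting expression differs from $\Pd(\vec s\text{ is a tail})\Pd(\vec t\text{ is a tail})$ only by the absence of $2k$ factors, each at least $1-k/m$. Thus
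\[
\Ed[Z(Z-1)]\le(1-k/m)^{-2k}(\Ed Z)^2=(1+o(1))(\Ed Z)^2,
\]
and Chebyshev's inequality shows that $Z/\Ed Z\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:isol}]
Call a fire $x\in W$ \emph{ordinary} if $x$ belongs to no tail. Ordinary fires start outside the tails, and the remaining fires in $W$ burn only their ambassadors. So a tail that is not isolated is first entered by an ordinary fire. At that moment, the only edge between the tail and the other vertices points from $s_1$ to the anchor. The fire must therefore burn the anchor and take a backward step from it. This proves the claim for $q=0$. It also shows, for all $q$, that a tail is isolated if no ordinary fire burns its anchor.

Let $\mathcal G$ be generated by $\F_m$, all the pairs $(X_{s,j},Y_{s,j})$ and selection variables, the values $\max\{a(x),m\}$ for $x\in W$, and the values $a(x)$ for those $x\in W$ that are not the first vertex of a tail. The set of tails is $\mathcal G$-measurable. Given $\mathcal G$, the $Z$ anchors are independent and uniform on $[m]$.

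Run the ordinary fires in order. List the vertices of $[m]$ as $z_1,z_2,\dots$ in the order in which these fires first burn them, breaking ties by label. When the fires are over, append the remaining vertices of $[m]$ in increasing order. Each time a vertex is listed, reveal which tails are anchored at it.

A tail whose anchor has not been listed has had no influence on the ordinary fires. Hence $z_{j+1}$ is determined by $\mathcal G$ and by the information revealed at $z_1,\dots,z_j$. Given all this, the unrevealed anchors are independent and uniform on the $m-j$ unlisted vertices. Each of them therefore equals $z_{j+1}$ with probability $1/(m-j)$, independently of the others. It follows that, given $\mathcal G$, the positions of the anchors in the list are independent and uniform on $[m]$.

Let $Z'$ be the number of tails whose anchor has position greater than $n/4$. Since $m\ge3n/4$, it has the stated law. If $E_n-E_m\le n/4$, then the ordinary fires burn at most $n/4$ vertices in total, so these $Z'$ tails are isolated.
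\end{proof}

\section{Upper bound for the diameter: proof of Theorem~\ref{t:upper}}\label{s:upper}

We bound the distance from every vertex to the vertex $1$ by following its ancestral path and using bridges where they exist. The next lemma controls the missing bridges. Its proof is at the end of the section.

\begin{lemma}[Unbridged segments]\label{l:bridge}
Assume \eqref{S0} or \eqref{F}. There are constants $C_0\ge1$ and $c_0>0$ such that, for every $\bu$ with $h\le\sqrt n$ and every collection $\Sigma$ of disjoint segments,
\[
\Pd_\bu(\text{no segment of $\Sigma$ is bridged})\le\prod_{\sigma\in\Sigma}C_0^{|\sigma|}\Big(\frac{u_\sigma}n\Big)^{c_0}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Assign to each $z\in\{2,\dots,n\}$ the \emph{band} $b(z)=\lfloor\sqrt{\log(n/z)}\rfloor$. Fix $\bu$ with $h\le\sqrt n$. For each $b$, the indices $i<h$ with $b(u_i)=b$ form an interval, which we cut into \emph{blocks}. If $b\le3$, each index is its own block. If $b\ge4$, we use blocks of $b$ consecutive indices and at most one shorter block.

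\medskip
\noindent\underline{The cost of a path.} A block $[i,j)$ in a band $b\ge4$ is \emph{fast} if $[l,j)$ is bridged for every $l\in[i,j)$, and \emph{slow} otherwise. Give cost $2$ to a fast block, cost $j-i$ to a slow block, and cost $1$ to a block in a band $b\le3$. From any vertex of a block one can reach a vertex of $\bu$ beyond that block in a number of steps at most its cost. So the total cost $D(\bu)$ satisfies
\begin{equation}\label{e:cost}
\dist(u_0,1)\le D(\bu).
\end{equation}

A slow block of size $r$ contains one of $r$ possible unbridged segments. Segments in different blocks are disjoint, and $u_l/n\le e^{-b^2}$ in band $b$. Take any set $\mathcal S$ of blocks in bands $b\ge4$. By Lemma~\ref{l:bridge} and a union bound,
\begin{equation}\label{e:slow}
\Pd_\bu(\text{all blocks of $\mathcal S$ are slow})\le\prod_{\mathcal S}rC_0^re^{-c_0b^2}\le\prod_{\mathcal S}\big(2C_0e^{-c_0b}\big)^r .
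\end{equation}
Here $r\le b$ is the size of the block and $b$ is its band.

\medskip
\noindent\underline{An exponential moment.} Define
\[
g_b=\Theta\quad(b\le3),\qquad g_b=\Theta^{2/b}+2C_0\Theta e^{-c_0b}\quad(b\ge4).
\]
A block of size $r$ in a band $b\ge4$ contributes to $\Theta^{D(\bu)}$ a factor at most $\Theta^2+\Theta^r\ind\{\text{slow}\}$. Expand the product of these factors and apply \eqref{e:slow}. The expectation of the product is then at most the product of the numbers
\[
\Theta^2+\big(2C_0\Theta e^{-c_0b}\big)^r .
\]
Such a number is at most $g_b^r$ if $r=b$, and at most $\Theta^2g_b^r$ if $r<b$. There are at most $\sqrt{\log n}$ blocks of the second kind. Therefore
\[
\Ed_\bu\big[\Theta^{D(\bu)}\big]\le\Theta^{2\sqrt{\log n}}\prod_{i<h}g_{b(u_i)} .
\]
Let $\Phi$ be the sum of $\Theta^{D(\bu)}$ over the ancestral paths of $G_n$ with $h\le\sqrt n$. Lemma~\ref{l:paths} yields
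\begin{equation}\label{e:Phi}
\Ed\Phi\le\Theta^{2\sqrt{\log n}}\exp\Big\{\sum_{z=2}^n\frac{g_{b(z)}}{z-1}\Big\}.
\end{equation}

\medskip
\noindent\underline{Summing over the bands.} The sum of $1/(z-1)$ is at most $1+\log n$ over all $z$, and at most $4(b+1)$ over band $b$. So the exponent in \eqref{e:Phi} is at most
\[
1+\log n+\sum_{0\le b\le\sqrt{\log n}}4(b+1)(g_b-1).
\]
The bands $b\le3$ and the terms $2C_0\Theta e^{-c_0b}$ contribute $O(\Theta)$. For the remaining terms we use $e^x-1\le xe^x$, and separate $b\le\log\Theta$ from $b>\log\Theta$:
\begin{align*}
\sum_{4\le b\le\sqrt{\log n}}4(b+1)(\Theta^{2/b}-1)&\le10\log\Theta\sum_{4\le b\le\sqrt{\log n}}\Theta^{2/b}\\
&\le10\log\Theta\,\big(\Theta^{1/2}\log\Theta+e^2\sqrt{\log n}\big)=o(\Theta).
\end{align*}
Since also $\sqrt{\log n}\,\log\Theta=o(\Theta)$, we obtain $\Ed\Phi\le ne^{C_1\Theta}$ for some constant $C_1$.

By Markov's inequality, a.a.s.\ $\Phi\le ne^{(C_1+1)\Theta}$. By Lemma~\ref{l:paths}, a.a.s.\ all ancestral paths have $h\le\sqrt n$. On these two events, \eqref{e:cost} gives
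\[
\max_{v\le n}\dist(v,1)\le\frac{\log n+(C_1+1)\Theta}{\log\Theta},
\]
and the diameter is at most twice this number.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bridge}]
Let $\mathcal E$ be the event in question, and let $Q=\prod_{\sigma\in\Sigma}\pi_\sigma$. By H\"older's inequality,
\[
\Pd_\bu(\mathcal E)=\Ed_\bu\big[(Q\ind_{\mathcal E})^{1/5}Q^{-1/5}\big]\le\Ed_\bu[Q\ind_{\mathcal E}]^{1/5}\,\Ed_\bu\big[Q^{-1/4}\big]^{4/5}.
\]
Lemma~\ref{l:neg} bounds the first expectation. If $q=0$, the second equals $\prod_\sigma p^{-(|\sigma|+2)/4}$. If $q>0$, then \eqref{S0} holds. The segments are disjoint, so Lemma~\ref{l:size} gives
\[
\Ed_\bu\big[Q^{-1/4}\big]\le\prod_{\sigma\in\Sigma}p^{-(|\sigma|+2)/4}\big(\Ed N_2^{1/4}\big)^{|\sigma|}.
\]
Since $|\sigma|\ge1$, the lemma follows in both cases with $c_0=\gamma/20$.
\end{proof}

\section{Subcritical and forward fires: sharp bounds for distances}\label{s:sharp}

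\begin{proof}[Proof of Theorem~\ref{t:sharp}]
We have $\log\Theta=\log\log n-\log\log\log n$ and $\Theta/\log\Theta\sim\log n/(\log\log n)^2$. So the upper bound is Theorem~\ref{t:upper}.

For the lower bound, take $w=\lfloor n/4\rfloor$ if $q=0$, and $w=\lfloor(1-\mu)n/8\rfloor$ otherwise. In the second case, Lemma~\ref{l:size} and the law of large numbers show that a.a.s.
\[
E_n-E_{n-w}\le\sum_{n-w<s\le n}N_s\le n/4 .
\]
In both cases there is a constant $L\ge1$ such that $\kappa w/(en)\ge1/L$ for large $n$. Put
\[
k=\Big\lfloor\frac{\log n-(2\log(2L)+1)\Theta}{\log\Theta}\Big\rfloor .
\]
For large $n$ we have $k\le2\Theta$, and hence
\[
k\log(Lk)\le k\log\Theta+2\Theta\log(2L)\le\log n-\Theta .
\]
Thus \eqref{e:hyp} holds, and Theorem~\ref{t:lower} gives $\diam(G_n)\ge2k$ a.a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typ}]
Let $\bu$ be the ancestral path of $V$.

\medskip
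\noindent\underline{Part (a).} It suffices to bound $\dist(V,1)$. Given $u_0,\dots,u_i$ with $u_i>1$, the mean of $u_{i+1}$ is $u_i/2$. Hence
\[
\Pd\big(h\ge i,\ u_i>ne^{-i/2}\big)\le(\sqrt e/2)^i .
\]
Let $i_0=\lceil\log\log n\rceil$. By this bound and Lemma~\ref{l:paths}, a.a.s.\ $h\le3\log n$ and $u_i\le ne^{-i/2}$ for all $i_0\le i\le h$. Condition on a path $\bu$ with these properties.

Choose $\eta>0$ with $C_0^\eta\le e^{c_0/4}$. For $i_0\le i<h$, put $j(i)=\min\{h,\lceil(1+\eta)i\rceil\}$. By Lemma~\ref{l:bridge},
\[
\Pd_\bu\big([i,j(i))\text{ is not bridged}\big)\le C_0^{\eta i+1}e^{-c_0i/2}\le C_0e^{-c_0i/4}.
\]
So a.a.s.\ all these segments are bridged. Starting from $V$, follow $\bu$ for $\min\{i_0,h\}$ steps and then use the bridges. Each bridge takes two steps, and either reaches $1$ or multiplies the index by at least $1+\eta$. As $h\le3\log n$, we arrive at $1$ within $O(\log\log n)$ steps.

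\medskip
\noindent\underline{Part (b).} Since $q=0$, every edge points from a vertex to one of its ancestors. We first show that long edges are rare, by a drift argument in the spirit of the lower bound of \cite{KLLMM}. There are constants $C,\beta>0$ such that, given all the ambassadors,
\begin{equation}\label{e:long}
\Pd(s\text{ has an out-neighbor at least $r$ generations above it})\le Ce^{-\beta r}
\end{equation}
for all $s$ and $r\geq1$. To see this, we may assume that $s$ has at least $r$ ancestors. Put $x_r=s$ and $x_{i-1}=a(x_i)$ for $1\le i\le r$. Let $\delta(z)$ be the directed distance from $z$ to the set formed by $x_0$ and its ancestors. Every vertex of $B_{x_i}$ is reached from $x_{i-1}$ by a directed path with at most $N_{x_i}-1$ edges. Therefore
\[
\delta(x_i)=1+\min_{z\in B_{x_i}}\delta(z)\ge\delta(x_{i-1})+2-N_{x_i}.
\]
The event in \eqref{e:long} is $\{\delta(x_r)=1\}$, so it implies $\sum_{i=1}^rN_{x_i}\ge2r-1$. For $p<1/3$ we have $\mu<1/2$ and $\Ed N_2<2$. Lemma~\ref{l:size} and Chernoff's bound now give \eqref{e:long}.

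Next set $u_i=1$ for $i>h$, and let $T_i$ consist of $u_i$ and its descendants in $G_n$. We have $\Ed V^{-1/2}\le2n^{-1/2}$ and $\Ed[u_{i+1}^{-1/2}\mid u_0,\dots,u_i]\le3u_i^{-1/2}$. Hence
\[
\Pd(u_i<ne^{-4i})\le2(3/e^2)^i .
\]
Given $\bu$ and $i\le h$, each time $s>u_i$ not on $\bu$ multiplies the expected size of the subtree of $u_i$ by $s/(s-1)$. Each of the times $u_{i-1},\dots,u_0$ adds one vertex to it. Thus $\Ed_\bu|T_i|\le(i+1)n/u_i$. Let $i_1=\lceil\sqrt{\log n}\rceil$ and $i_2=\frac1{10}\log n$. By Markov's inequality and a union bound, a.a.s.
\begin{equation}\label{e:sub}
u_i\ge ne^{-4i}>1\quad\text{and}\quad|T_i|\le e^{5i}\le\sqrt n\qquad\text{for all }i_1\le i\le i_2 .
\end{equation}

Condition on $V$ and on all the ambassadors, and assume \eqref{e:sub}. Fix an integer $K$ with $\beta(K-1)\ge6$, and let $i\ge i_1$ satisfy $Ki\le i_2$. In-neighbors of vertices of $T_i$ lie in $T_i$. An out-neighbor of $s\in T_i$ that lies outside $T_{Ki}$ is more than $(K-1)i$ generations above $s$. By \eqref{e:long}, the probability that $T_i$ has a neighbor outside $T_{Ki}$ is at most
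\[
Ce^{5i}e^{-\beta(K-1)i}\le Ce^{-i}.
\]
So a.a.s.\ this happens for no such $i$. Put $t=\lfloor\log\log n/(3\log K)\rfloor$, so that $K^ti_1\le i_2$ for large $n$. Then a.a.s.\ the ball of radius $t$ around $V$ is contained in $T_{K^ti_1}$, which has at most $\sqrt n$ vertices. The independent vertex $V'$ a.a.s.\ lies outside this ball.
\end{proof}

\section{Final comments}\label{s:final}

\subsection*{Heavy tails}
The relays also give a polynomial lower bound on the tail of the in-degrees, for every $p>0$ and $q\in[0,1)$. Fix a vertex $u$ and define its relays without conditioning on any path, so that every later vertex may join. The first term of \eqref{e:drift} gives
\[
\Ed\big[|R_n(u)|^{-1}\big]\le\prod_{s=u+1}^n\Big(1-\frac\gamma{2(s-1)}\Big)\le\Big(\frac un\Big)^{\gamma/2}.
\]
All relays other than $u$ are in-neighbors of $u$. Hence, for every integer $d\ge1$, each vertex $u\le n(2d)^{-2/\gamma}$ has in-degree at least $d$ with probability at least $1/2$.

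\subsection*{Supercritical fires with backward burning}
When $q>0$ we used the size of $\mu$ in exactly two places. The proof of Theorem~\ref{t:sharp} needs the last $\varepsilon n$ fires to burn at most $n/4$ vertices, and the proof of Lemma~\ref{l:bridge} needs a fractional moment of the out-degrees. At $\mu=1$ we still have the second estimate, so only the lower bound is missing. For $\mu>1$ we have neither. It remains open whether the diameter is $o(\log n)$ for all $p>0$, and whether it is bounded for some parameters. By Theorem~\ref{t:sharp} and Corollary~\ref{c:dens}, a bounded diameter with $p>0$ would require $q>0$, $\mu\ge1$ and a polynomially growing average degree.

\end{document}
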